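\documentclass[a4paper,11pt]{scrartcl}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\RS}{\mathcal{R}}
\newcommand{\ES}{\mathcal{E}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\OO}{\mathcal{O}}
\DeclareMathOperator{\Tr}{Tr}

\title{The Domain Hierarchy of Matrix Interpretations for String Rewriting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine how the power of matrix interpretations for proving termination of
string rewriting depends on the numbers admitted as entries. For every algebraic
number $\xi \in (0,1)$ we construct a finite string rewrite system that has a
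matrix termination proof over a ring $B \subseteq \R$ if and only if
$\xi \in B$. If $\xi \in B$, one interpretation of dimension three suffices.
Otherwise no interpretation of any dimension removes even one rule. In
particular, real entries are strictly more powerful than rational ones, and
rational entries are strictly more powerful than natural ones. For systems
without length-increasing rules, in contrast, natural entries always suffice.
\end{abstract}

\section{Introduction}\label{s:intro}

\emph{Matrix interpretations} prove termination of a string rewrite system (SRS
for short) by mapping letters to non-negative matrices so that every rule
decreases. They were introduced by Hofbauer and Waldmann~\cite{HW06}, were
extended to terms in~\cite{EWZ08}, and are now a standard part of termination
and complexity provers. The original matrices have natural entries. Rational and
real entries were admitted soon afterwards~\cite{GHW07,ALN09}, and Gebhardt and
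Waldmann~\cite{GW09} arranged terminating SRSs in a hierarchy with three
parameters: the \emph{dimension} of the matrices, the number of \emph{steps} in
which rules are removed, and the \emph{domain} of the entries. They proved the
hierarchy infinite in the first two parameters.

Less is known about the third. Write $\MM(A)$ for the class of finite SRSs that
have a proof, of any dimension and any number of steps, whose entries are
non-negative elements of the ring $A$. Clearly
\[
  \MM(\Z) \subseteq \MM(\Q) \subseteq \MM(\R) .
\]
Gebhardt, Hofbauer and Waldmann~\cite{GHW07} separate natural from rational
entries for \emph{relative} termination, where the relative rules need not
terminate. Neurauter and Middeldorp~\cite{NM12} separate all three domains for
\emph{term} rewriting, with the help of function symbols that take several
arguments. For polynomial interpretations, such comparisons are made
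in~\cite{L06,NM14}. In the opposite direction, Lucas~\cite{L10} converts certain
rational interpretations into natural ones of larger dimension. To the best of
our knowledge, it has remained open whether either inclusion above is strict.
The difficulty is that rules over strings only compare products of matrices,
and a number that is missing from the domain can often be simulated by a block
of a larger matrix.

We show that both inclusions are strict. In detail, our results are the
following.
\begin{enumerate}
\item For every algebraic $\xi \in (0,1)$ we construct an SRS $\RS_\xi$ that is
  proved terminating by a single interpretation of dimension three over
  $\Z[\xi]$ (Theorem~\ref{t:upper}). In \emph{every} real interpretation that
  removes a rule of $\RS_\xi$, the matrix of a fixed word of length two has
  $\xi$ as an entry (Theorem~\ref{t:lower}).
\item We deduce a complete classification of rings of real algebraic numbers:
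  $\MM(A) \subseteq \MM(B)$ holds if and only if $A \subseteq B$
  (Theorem~\ref{t:main}). Explicit systems with $18$ and $25$ rules separate
  $\Z$ from $\Q$ and $\Q$ from $\R$. Since SRSs are term rewrite systems over
  unary symbols, this also strengthens the domain separations of~\cite{NM12}.
\item If no rule increases the length, or more generally a positive weight, then
  every real proof can be converted into a natural one with the same number of
  steps (Theorem~\ref{t:collapse}). So rules that increase the length are
  indispensable for any separation.
\end{enumerate}

Section~\ref{s:prel} fixes notation, and Section~\ref{s:arith} provides positive
integer matrices for algebraic numbers. The systems $\RS_\xi$ are defined and
proved terminating in Section~\ref{s:systems}. Section~\ref{s:lower} shows that
$\xi$ cannot be avoided. The consequences for the hierarchy are drawn in
Section~\ref{s:hierarchy}, and Section~\ref{s:conclusion} concludes.

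\section{Preliminaries}\label{s:prel}

An \emph{SRS} is a finite set of rules $l \to r$, where $l$ and $r$ are words
over a finite alphabet and $l$ is not the empty word $\varepsilon$. Vectors and
matrices are compared entrywise, and are \emph{positive} if all their entries
are. We write $I$ for the identity matrix and $e_i$ for the $i$-th unit column
vector. A \emph{domain} is a subring of $\R$, and so contains $\Z$.

A \emph{matrix interpretation} of dimension $n$ over a domain $A$ assigns to each
letter $x$ a non-negative matrix $[x] \in A^{n \times n}$ with
$[x]_{11} \geq 1$ and $[x]_{nn} \geq 1$. It is extended to words by
multiplication. It is \emph{weakly compatible} with an SRS $\RS$ if
$[l] \geq [r]$ for all rules $l \to r$ of $\RS$. In that case it \emph{removes}
those rules with $[l]_{1n} > [r]_{1n}$. No rewrite step increases the entry
$[w]_{1n}$ of the current word $w$, and a step with a removed rule lowers it by
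at least $[l]_{1n} - [r]_{1n}$. Hence $\RS$ terminates if the remaining rules do.
The class $\MM(A)$ consists of the SRSs that can be reduced to the empty system
by finitely many such steps over $A$. Each step may use a new interpretation,
which has to be weakly compatible with the rules still present. Natural entries
correspond to $A = \Z$.

The affine interpretations of~\cite{EWZ08,NM12} yield the same classes. An affine
map is a matrix, one dimension larger, whose last row is $(0,\dots,0,1)$.
Conversely, a matrix $[x]$ as above can be replaced by the affine map
$y \mapsto [x](y + e_n) - e_n$.

Let $K \subseteq \R$ be a number field of degree $g$. We denote its embeddings
into $\C$ by $\sigma_1,\dots,\sigma_g$, where $\sigma_1$ is the inclusion, its
trace by $\Tr = \sigma_1 + \dots + \sigma_g$, and its ring of integers by $\OO$.
We call $\mu \in \OO$ \emph{dominant} if $\mu > 1$ and $|\sigma_j(\mu)| < 1$ for
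all $j \geq 2$. Two classical facts will be used~\cite[Chapter~I]{N99}. As the
class group is finite, every non-zero fractional ideal of $\OO$ has a principal
positive power. By Dirichlet's unit theorem, $\OO$ contains a dominant unit if
$g \geq 2$.

For a $\Q$-basis $\omega_1,\dots,\omega_g$ of $K$ and $\alpha \in K$, the rational
matrix $\rho(\alpha)$ is defined by
$\alpha\omega_j = \sum_i \rho(\alpha)_{ij}\,\omega_i$. The map $\rho$ is a ring
homomorphism. It does not change if all $\omega_i$ are multiplied by the same
non-zero element of $K$. There is a basis $y_1,\dots,y_g$ of $\C^g$ with
$\rho(\alpha)y_j = \sigma_j(\alpha)y_j$ for all $\alpha$ and $j$.

\section{Positive Matrices for Algebraic Numbers}\label{s:arith}

We first choose the basis so that multiplication by suitable positive numbers is
given by positive matrices. As in Lind's realisation of Perron
numbers~\cite{L84}, this is done by placing a rational cone around the dominant
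direction.

\begin{lemma}\label{l:cone}
  For every number field $K \subseteq \R$, the ring $\OO$ has a $\Z$-basis of
  positive numbers with the following property. If $\mu$ is dominant and
  $\alpha \in K$ is positive, then $\rho(\alpha\mu^t)$ is positive for all
  sufficiently large $t \in \N$.
\end{lemma}
\begin{proof}
  Extend $\sigma_1$ and $\Tr$ to linear forms on $K \otimes_\Q \R$. Let $e$ be
  the idempotent of this algebra that belongs to $\sigma_1$, so that
  $\sigma_1(e) = 1$ and $\Tr(ex) = \sigma_1(x)$ for all $x$. Consider a
  $\Q$-basis $\omega_1,\dots,\omega_g$ of $K$ and its dual basis
  $\omega_1^*,\dots,\omega_g^*$ with respect to the trace form. The $i$-th
  coordinate of $e$ is $\Tr(e\omega_i^*)$, which is the real number
  $\omega_i^*$. In particular it is not zero.

  Call a basis of $K \otimes_\Q \R$ \emph{good} if $\sigma_1$ is positive on its
  members and $e$ has positive coordinates. A good basis is obtained by adding
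  $e$ to the $g$ vertices of a full-dimensional simplex in $\ker\sigma_1$ with
  barycentre $0$. Goodness is an open condition and is preserved by positive
  scaling. So there is a good basis $\omega_1,\dots,\omega_g$ inside $\OO$. Take
  one whose $\Z$-span has least index in $\OO$.

  If this index exceeds $1$, then $\OO$ contains a non-zero
  $y = \sum_i t_i\omega_i$ with $0 \leq t_i < 1$. Among the indices with
  $t_j > 0$, choose $j$ such that $\omega_j^*/t_j$ is least, and replace
  $\omega_j$ by $y$. The new coordinates of $e$ are $\omega_j^*/t_j$ and
  $\omega_i^* - t_i\omega_j^*/t_j$ for $i \neq j$. They are non-negative and not
  zero, and $\sigma_1(y) > 0$. So the new basis is good. Its index is the old
  one times $t_j < 1$, a contradiction.

  Thus we have a $\Z$-basis of $\OO$ in which all $\omega_i$ and $\omega_i^*$
  are positive. As $t \to \infty$,
  \[
    \rho(\alpha\mu^t)_{ij} = \Tr(\alpha\mu^t\omega_j\omega_i^*)
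    = \mu^t\alpha\,\omega_j\omega_i^* + o(1) ,
  \]
  and the lemma follows.
\end{proof}

The next lemma supplies the parameters of our systems.

\begin{lemma}\label{l:param}
  Let $\xi \in (0,1)$ be algebraic and $K = \Q(\xi)$. There are a dominant
  $\beta$ with $\beta,\beta^{-1} \in \Z[\xi]$ and a $\Q$-basis
  $\omega_1,\dots,\omega_g \in \Z[\xi] \cap (0,1]$ of $K$ such that
  $M = \rho(\beta)$ and $P = \rho(\xi\beta)$ are positive integer matrices.
\end{lemma}
\begin{proof}
  Choose $r \geq 1$ and $\pi > 0$ with $(\OO + \xi\OO)^r = \pi^{-1}\OO$. This
  fractional ideal contains $1$ and $\xi$ and is contained in $\OO[\xi]$. Hence
  \[
    \pi \in \OO, \qquad \pi\xi \in \OO, \qquad \OO[\xi] = \OO[\pi^{-1}] .
  \]
  If $g = 1$, then $\pi\xi$ is a positive integer, so $\pi > 1$ and $\pi$ is
  dominant. If $g \geq 2$, we make $\pi$ dominant by multiplying it with a large
  power of a dominant unit.

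  Take an integer $D \geq 1$ with $D\OO \subseteq \Z[\xi]$. Then also
  $D\OO[\xi] \subseteq \Z[\xi]$. The ring $\OO[\xi]/D\OO[\xi]$ is a localisation
  of the finite ring $\OO/D\OO$. It is therefore finite, and $\pi$ is a unit in
  it. So for infinitely many $t \geq 1$, both $\pi^t$ and $\pi^{-t}$ lie in
  $1 + D\OO[\xi] \subseteq \Z[\xi]$. Put $\beta = \pi^t$ for a large such $t$. In
  the basis of Lemma~\ref{l:cone}, the matrices $\rho(\beta)$ and
  $\rho(\xi\beta)$ are positive. They are integral because
  $\beta,\xi\beta \in \OO$. Finally, multiplying the basis by $D\beta^{-j}$ for
  large $j$ moves it into $\Z[\xi] \cap (0,1]$.
\end{proof}

\begin{example}\label{ex:param}
  For $\xi = 1/2$ we can take $\beta = 2$ and $\omega_1 = 1$, which gives
  $M = (2)$ and $P = (1)$. For $\xi = (\sqrt5 - 1)/2$ we can take
  $\beta = \xi^{-3} = 3 + 2\xi$ and $(\omega_1,\omega_2) = (1,\xi)$, which gives
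  \[
    M = \begin{pmatrix} 3 & 2 \\ 2 & 1 \end{pmatrix}
    \qquad\text{and}\qquad
    P = \begin{pmatrix} 2 & 1 \\ 1 & 1 \end{pmatrix} .
  \]
\end{example}

\section{The Rewrite Systems}\label{s:systems}

In this section and the next we fix an algebraic $\xi \in (0,1)$, parameters
$\beta$, $\omega_i$, $M$, $P$ as in Lemma~\ref{l:param}, and integers $k$ and $a$
with
\[
  k > \max\{\beta,9\} \qquad\text{and}\qquad a\,\xi\omega_1 > 5 .
\]
The alphabet is $\{c,z,s,h,u_1,\dots,u_g\}$. We write $u$ for $u_1$, and
$\mathbf{u}^x$ for the word $u_1^{x_1} \cdots u_g^{x_g}$, where $x \in \N^g$.

Informally, a word is read from right to left and computes a number. The letter
$u_i$ adds $\omega_i$, the letter $s$ divides by $\beta$, the letter $h$
multiplies by $\xi\beta$, and $z$ resets to zero. So $sh$ multiplies by $\xi$.
The letter $c$ acts as a coin. Identities between the operations may be used in
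both directions, but each use costs a coin.

\begin{definition}[The System $\RS_\xi$]\label{d:system}
  Let $\ES$ consist of the equations
  \[
    u_iu_j = u_ju_i \ \ (i<j), \qquad
    u_i\,s = s\,\mathbf{u}^{Me_i}, \qquad
    h\,u_i = \mathbf{u}^{Pe_i}\,h, \qquad
    sz = z, \qquad hz = z ,
  \]
  where $1 \leq i,j \leq g$. The SRS $\RS_\xi$ has the following rules.
  \begin{gather}
    c \to \varepsilon \qquad\quad c \to s \qquad\quad c \to sh \label{r:spend}\\
    c\,l \to r \qquad\quad c\,r \to l
      \qquad\quad\text{for each equation $l = r$ of $\ES$} \label{r:eq}\\
    x\,c^k \to c\,x \qquad\quad\text{for each letter $x \neq c$} \label{r:move}\\
    c\,z \to z\,c^2 \label{r:double}\\
    z\,c^4\,shu^a \to c\,z\,shu^a \label{r:large}\\
    c\,z\,shuz \to z\,c^5\,shuz \label{r:small}
  \end{gather}
\end{definition}

The last two rules exchange coins across $z$. In front of a large number, four
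coins on the right buy one on the left. In front of the particular number
computed by $shuz$, one coin on the left buys five on the right. An
interpretation in which coins have a value must tell these two situations apart.

\begin{example}[Example~\ref{ex:param} continued]\label{ex:systems}
  For $\xi = 1/2$ take $k = 10$ and $a = 11$. The equations are $us = su^2$,
  $hu = uh$, $sz = z$ and $hz = z$, and $\RS_\xi$ has $18$ rules over five
  letters. For $\xi = (\sqrt5-1)/2$ take $k = 10$ and $a = 9$. The equations are
  $sz = z$, $hz = z$ and
  \[
    u_1u_2 = u_2u_1, \quad
    u_1s = su_1^3u_2^2, \quad u_2s = su_1^2u_2, \quad
    hu_1 = u_1^2u_2h, \quad hu_2 = u_1u_2h ,
  \]
  and $\RS_\xi$ has $25$ rules over six letters.
\end{example}

\begin{theorem}[Termination over {$\Z[\xi]$}]\label{t:upper}
  There is a matrix interpretation of dimension three over $\Z[\xi]$ that removes
  all rules of $\RS_\xi$.
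\end{theorem}
\begin{proof}
  Define a morphism $w \mapsto \langle w\rangle$ into $2 \times 2$ matrices by
  $\langle c\rangle = I$ and
  \[
    \langle u_i\rangle = \begin{pmatrix} 1 & \omega_i \\ 0 & 1 \end{pmatrix},
    \quad
    \langle s\rangle = \begin{pmatrix} \beta^{-1} & 0 \\ 0 & 1 \end{pmatrix},
    \quad
    \langle h\rangle = \begin{pmatrix} \xi\beta & 0 \\ 0 & 1 \end{pmatrix},
    \quad
    \langle z\rangle = \begin{pmatrix} 0 & 0 \\ 3 & 9 \end{pmatrix} .
  \]
  It satisfies all equations of $\ES$, because the row vector
  $\omega = (\omega_1,\dots,\omega_g)$ obeys $\omega M = \beta\omega$ and
  $\omega P = \xi\beta\omega$. Put
  \[
    [w] = \begin{pmatrix} 1 & \tau(w) \\ 0 & \langle w\rangle \end{pmatrix},
    \qquad\text{where}\quad
    \tau(w) = \sum_{w = w'cw''} (1,1)\,\langle w''\rangle .
  \]
  Since $\tau(w_1w_2) = \tau(w_1)\langle w_2\rangle + \tau(w_2)$, this is a matrix
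  interpretation over $\Z[\xi]$.

  For the rules~\eqref{r:spend} we have $\langle l\rangle \geq \langle r\rangle$,
  as $\beta^{-1} < 1$ and $\xi < 1$. For all other rules
  $\langle l\rangle = \langle r\rangle$. It remains to check that
  $\tau(l) \geq \tau(r)$, strictly in the second coordinate.
  For~\eqref{r:spend} and~\eqref{r:eq} we have $\tau(r) = 0$, and the second
  coordinate of $\tau(l)$ is at least $1$. For~\eqref{r:move} we have
  $\tau(l) = (k,k)$, while $\tau(r)$ lists the column sums of $\langle x\rangle$,
  which are less than $k$. With $\theta = \xi\omega_1$, the values for the
  remaining rules are as follows.
  \[
    \begin{array}{c|c|c}
      \text{rule} & \tau(l) & \tau(r) \\ \hline
      \eqref{r:double} & (3,\,9) & (2,\,2) \\
      \eqref{r:large} & (4\xi,\ 4a\theta + 4) & (3\xi,\ 3a\theta + 9) \\
      \eqref{r:small} & (3\theta + 9)\cdot(3,\,9) & (5\theta + 5)\cdot(3,\,9)
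    \end{array}
  \]
  The required inequalities follow from $a\theta > 5$ and $\theta < 1$.
\end{proof}

\section{Forcing an Entry}\label{s:lower}

We now consider arbitrary interpretations of $\RS_\xi$. The matrices of
$c,z,s,h,u_i$ are denoted by $C,Z,S,H,U_i$. We put $G = SH$ and $U = U_1$, and
write $\mathbf{U}^x$ for the matrix of $\mathbf{u}^x$.

The argument has two parts. First we study matrices that satisfy $\ES$ exactly,
and show that without the entry $\xi$ they confuse $shuz$ with $shu^jz$ for
arbitrarily large $j$. An interpretation need not satisfy $\ES$, since the coin
in~\eqref{r:eq} can pay for errors. So in the second part we locate a layer of
the interpretation on which $\ES$ holds exactly and which still has to
distinguish these words.

\subsection{Exact Solutions of the Equations}

\begin{lemma}\label{l:exact}
  Let $U_1,\dots,U_g,S,H$ be real square matrices that satisfy the equations of
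  $\ES$ not involving $z$, and let $v$ be a vector with $Sv = Hv = v$. Suppose
  that $S$ and $G = SH$ are diagonal with entries in $[0,1]$, and that $\xi$ is
  not an entry of $G$. Then there is $N \geq 1$ such that
  $GU^{j+N}v = GU^jv$ for all $j \geq 1$.
\end{lemma}
\begin{proof}
  The $U_i$ commute, and for all $x \in \N^g$ we have
  \begin{equation}\label{e:conj}
    \mathbf{U}^x S = S\,\mathbf{U}^{Mx}
    \qquad\text{and}\qquad
    H\,\mathbf{U}^x = \mathbf{U}^{Px} H .
  \end{equation}
  Let $V$ be the complex span of all vectors $\mathbf{U}^xv$. From
  $\mathbf{U}^xv = S\,\mathbf{U}^{Mx}v$ we get $V \subseteq SV$. Comparing
  dimensions shows that $S$ restricts to an automorphism of $V$.

  \emph{Eigenvalues of the $U_i$.} We use the argument familiar from linear
  representations of Baumslag--Solitar groups. Decompose $V$ into the non-zero
  joint generalised eigenspaces $V_\chi$ of $U_1,\dots,U_g$, where
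  $\chi \in \C^g$. Write $\chi^x = \prod_i \chi_i^{x_i}$ and
  $\chi' = (\chi^{Me_1},\dots,\chi^{Me_g})$. By~\eqref{e:conj}, $S$ maps $V_\chi$
  into $V_{\chi'}$. As $S$ is bijective on $V$, the map $\chi \mapsto \chi'$
  permutes the finitely many $\chi$ that occur, and $SV_\chi = V_{\chi'}$.

  Suppose that $\chi$ has a zero coordinate. Since $M$ is positive,
  $\chi' = 0 = 0'$, and hence $\chi = 0$. On $V_0$ the $U_i$ are commuting
  nilpotent maps, and $U_i = S^t\,\mathbf{U}^{M^te_i}S^{-t}$ for all $t$. The
  coordinate sum of $M^te_i$ tends to infinity, because
  $\omega M^te_i = \beta^t\omega_i$. Thus all $U_i$ vanish on $V_0$.

  Suppose that $\chi$ has no zero coordinate. It is periodic under the
  permutation, so for some $r \geq 1$ we have $\chi^{(M^r - I)x} = 1$ for all
  $x \in \Z^g$. The matrix $M^r - I = \rho(\beta^r - 1)$ is non-singular, so its
  image has finite index in $\Z^g$. Hence all $\chi_i$ are roots of unity.

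  Let $W$ be the sum of the spaces $V_\chi$ with $\chi \neq 0$. Then $SW = W$,
  and there is $N \geq 1$ such that all $U_i^N$ are unipotent on $W$. Moreover
  $W = \sum_i U_iV$ is spanned by the vectors $\mathbf{U}^xv$ with $x \neq 0$.
  Since $H\mathbf{U}^xv = \mathbf{U}^{Px}v$ and $P$ is positive,
  $HW \subseteq W$. From now on all maps are restricted to $W$.

  \emph{Logarithms.} Put $L_i = \frac1N\log U_i^N$, and
  $L(x) = \sum_i x_iL_i$ for $x \in \C^g$. These maps are nilpotent and commute
  with each other and with the $U_i$. For $x \in \N^g$ we have
  $N L(x) = \log\mathbf{U}^{Nx}$. The logarithm of unipotent maps of $W$ is given
  by a fixed polynomial. So~\eqref{e:conj} and linearity yield, for all
  $x \in \C^g$,
  \begin{equation}\label{e:log}
    L(x)\,S = S\,L(Mx), \qquad
    H\,L(x) = L(Px)\,H, \qquad
    G\,L(x) = L(M^{-1}Px)\,G .
  \end{equation}
  For $x \in \N^g \setminus \{0\}$ let $w_x = \exp(-L(x))\,\mathbf{U}^xv$, and let
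  $\Omega$ be the set of these vectors. The commuting maps
  $T_i = \exp(-L_i)\,U_i$ satisfy $T_i^N = I$ and $w_{x+e_i} = T_iw_x$. Hence
  $w_{x+Ne_i} = w_x$, and $\Omega$ is finite.

  By~\eqref{e:conj} and~\eqref{e:log} we have $Sw_{Mx} = w_x$ and
  $Hw_x = w_{Px}$. So $S$ permutes $\Omega$, and $G\Omega \subseteq \Omega$. If a
  vector $w$ has a finite orbit under a diagonal matrix $Y$ with entries in
  $[0,1]$, then it vanishes wherever the diagonal entry is neither $0$ nor $1$,
  and so $Y^2w = Yw$. Consequently $S$ fixes every element of $\Omega$, and $G$
  fixes every element of $G\Omega$.

  \emph{The entry $\xi$.} Let $w \in G\Omega$, so that $Sw = Gw = w$. We claim
  that $L(x)w = 0$ for all $x \in \C^g$. Otherwise $w' = L(y_j)w \neq 0$ for one
  of the common eigenvectors $y_1,\dots,y_g$ of the matrices $\rho(\alpha)$. As
  $M = \rho(\beta)$ and $M^{-1}P = \rho(\xi)$, equation~\eqref{e:log} gives
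  \[
    Sw' = \sigma_j(\beta)^{-1}w'
    \qquad\text{and}\qquad
    Gw' = \sigma_j(\xi)\,w' .
  \]
  The eigenvalues of $S$ lie in $[0,1]$ and $\beta$ is dominant, so $j = 1$. Then
  $\xi$ is an eigenvalue of the diagonal matrix $G$, and therefore one of its
  entries. This contradiction proves the claim.

  For $j \geq 1$ we conclude
  \[
    GU^jv = G\exp(jL_1)\,w_{je_1}
          = \exp\bigl(jL(M^{-1}Pe_1)\bigr)\,Gw_{je_1}
          = Gw_{je_1} ,
  \]
  and the right-hand side has period $N$ in $j$.
\end{proof}

\subsection{Upper and Lower Layer}

We view an interpretation as a weighted automaton with states $1,\dots,n$. A
state $i$ is \emph{useful} if $[w]_{in} > 0$ for some word $w$. Throughout this
subsection we fix a real interpretation that is weakly compatible with $\RS_\xi$
and all of whose states are useful. Of the two conditions on the diagonal we
only assume $[x]_{nn} \geq 1$.

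By the rule $c \to \varepsilon$, the matrix $F = C - I$ is non-negative. Consider
the graph on the states that has an \emph{$F$-edge} from $i$ to $j$ if
$F_{ij} > 0$, and an \emph{$x$-edge} from $i$ to $j$ if $x \neq c$ is a letter
with $[x]_{ij} > 0$. Every state has a path to $n$, and $n$ carries an $x$-loop
for every $x \neq c$. Our aim is to show that $F$-edges can exist only if $\xi$
is an entry of $G$. We begin by observing that they can be postponed.

\begin{lemma}\label{l:postpone}
  Suppose that a path from $i$ to $j$ contains $t$ many $F$-edges, and that its
  other edges spell the word $w$. Then there is a path from $i$ to $j$ that first
  spells $w$ and then consists of at least $t$ many $F$-edges.
\end{lemma}
\begin{proof}
  Let $X = [x]$ for a letter $x \neq c$. Rule~\eqref{r:move} gives
  $CX \leq XC^k$, that is, $FX \leq X(C^k - I)$. By induction,
  $F^mX \leq X(C^k - I)^m$ for all $m$. The matrix $(C^k - I)^m$ is a
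  non-negative combination of powers $F^{m'}$ with $m' \geq m$. So a block of $m$
  many $F$-edges followed by an $x$-edge can be replaced by an $x$-edge followed
  by at least $m$ many $F$-edges. Apply this to the letters of $w$ from left to
  right.
\end{proof}

The next lemma rests on the fact that entries of matrix products grow at most
exponentially, which is also the source of the limitations of the method
shown in~\cite{HW06}.

\begin{lemma}\label{l:acyclic}
  No $F$-edge lies on a cycle.
\end{lemma}
\begin{proof}
  Assume the contrary. Let $\delta \in (0,1]$ be a lower bound for the positive
  entries of $F$ and $Z$, and let $r$ satisfy $2^r \geq n$. Some path to $n$
  contains at least $n$ many $F$-edges. Extend it by $r$ many $z$-loops and apply
  Lemma~\ref{l:postpone}. We obtain a path that spells $z^r$ from a state $i$ to
  a state $j$, followed by $n$ many $F$-edges. These $n$ edges visit some state
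  $j'$ twice. Hence
  \[
    (Z^r)_{ij} \geq \delta^r, \qquad
    (C^n)_{jj'} \geq \delta^n, \qquad
    (C^n)_{j'j'} \geq 1 + \delta^n .
  \]
  Iterating rule~\eqref{r:double} gives $CZ^r \geq Z^rC^{2^r}$. Using $C \geq I$,
  we find
  \[
    (CZ^r)_{ij'} \ \geq\ \delta^{r+n}\,(1 + \delta^n)^{\lfloor 2^r/n\rfloor - 1} .
  \]
  So the largest entry of $CZ^r$ grows doubly exponentially in $r$, which is
  impossible.
\end{proof}

By Lemma~\ref{l:acyclic}, every path has fewer than $n$ many $F$-edges. The
\emph{rank} of a state is the largest number of $F$-edges on a path starting
there. The states of rank $0$ form the \emph{lower layer}, and all others form
the \emph{upper layer}. The lower layer is closed under successors, so it can be
analysed on its own. A cut of this kind also underlies dependency graph
decomposition~\cite{AM13}. The state $n$ belongs to the lower layer, since an
$F$-edge reachable from $n$ would lie on a cycle.

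\begin{lemma}\label{l:layers}
  If $\xi$ is not a diagonal entry of $G$, then $C = I$.
\end{lemma}
\begin{proof}
  Assume $F \neq 0$. Take a path with the largest possible number of $F$-edges.
  The source of its last $F$-edge has rank $1$, and has a path to $n$ that
  contains an $F$-edge. By Lemma~\ref{l:postpone}, it also has a path to $n$ that
  \emph{ends} with an $F$-edge. The source $i$ of this edge has rank $1$ and
  satisfies $F_{in} > 0$.

  Consider the non-negative row vectors
  \[
    p = e_i^{\top}ZF \qquad\text{and}\qquad q = e_i^{\top}FZ .
  \]
  As $i$ has rank $1$, both are supported in the lower layer. In particular
  $pF = 0$, and so
  \[
    e_i^{\top}ZC^m = e_i^{\top}Z + m\,p \quad (m \in \N),
    \qquad
    e_i^{\top}CZ = e_i^{\top}Z + q .
  \]
  Now take the $i$-th rows of the inequalities for the rules~\eqref{r:large}
  and~\eqref{r:small}. The summands that start with $e_i^{\top}Z$ and contain no
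  $F$ cancel, which leaves $4\,pGU^a \geq qGU^a$ and $qGUZ \geq 5\,pGUZ$. With
  $v = Ze_n$ we obtain
  \begin{equation}\label{e:rates}
    4\,pGU^jv \geq qGU^jv \quad (j \geq a)
    \qquad\text{and}\qquad
    qGUv \geq 5\,pGUv .
  \end{equation}

  The lower layer contains the supports of $p$ and $q$ and is closed under
  successors. Restricting all matrices and vectors to it therefore preserves
  products of matrices, weak compatibility, and the numbers in~\eqref{e:rates}.
  After the restriction we have $C = I$. By~\eqref{r:eq}, all equations of $\ES$
  then hold exactly, and in particular $Sv = Hv = v$. By~\eqref{r:spend} we have
  $0 \leq S \leq I$ and $0 \leq G \leq I$, so both matrices are diagonal with
  entries in $[0,1]$. Thus Lemma~\ref{l:exact} applies, and yields $j \geq a$
  with $GU^jv = GUv$. Now~\eqref{e:rates} reads
  \[
    4\,pGUv \ \geq\ qGUv \ \geq\ 5\,pGUv \ \geq\ 0 ,
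  \]
  which forces $qGUv = 0$. But $qGUv \geq F_{in}\,[zshuz]_{nn} > 0$, a
  contradiction.
\end{proof}

\subsection{No Rule Can Be Removed}

\begin{theorem}[Forced Entry]\label{t:lower}
  If a matrix interpretation over $\R$, of any dimension, removes a rule of
  $\RS_\xi$, then $\xi$ is a diagonal entry of $[sh]$.
\end{theorem}
\begin{proof}
  Suppose that $\xi$ is not a diagonal entry of $[sh]$. Since a rule is removed,
  state $1$ is useful. A path that ends in a useful state visits only useful
  states. So deleting all other states does not change the remaining entries of
  any matrix $[w]$, and we may assume that all states are useful.

  Lemma~\ref{l:layers} gives $C = I$. The two sides of each of the
  rules~\eqref{r:move}--\eqref{r:small} differ only in occurrences of $c$, and so
  have equal matrices. The rules~\eqref{r:eq} come in pairs that give opposite
  inequalities, so their sides have equal matrices too. Each rule $c \to r$
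  in~\eqref{r:spend} satisfies $[c]e_n = e_n \leq [r]e_n$, because
  $[r]_{nn} \geq 1$. Hence no rule is removed, a contradiction.
\end{proof}

\section{The Domain Hierarchy}\label{s:hierarchy}

\begin{theorem}[Classification of Domains]\label{t:main}
  Let $B \subseteq \R$ be a domain.
  \begin{enumerate}
  \item For algebraic $\xi \in (0,1)$ we have $\RS_\xi \in \MM(B)$ if and only if
    $\xi \in B$.
  \item For every domain $A$ of algebraic numbers we have
    $\MM(A) \subseteq \MM(B)$ if and only if $A \subseteq B$.
  \item We have $\MM(B) = \MM(\R)$ if and only if $B$ contains all real algebraic
    numbers.
  \end{enumerate}
  In particular, $\MM(\Z) \subsetneq \MM(\Q) \subsetneq \MM(\R)$.
\end{theorem}
\begin{proof}
  If $\xi \in B$, then $\Z[\xi] \subseteq B$ and Theorem~\ref{t:upper} applies.
  Conversely, the first step of a proof over $B$ removes a rule. By
  Theorem~\ref{t:lower}, $\xi$ is then an entry of $[s][h]$, and so lies in $B$.

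  For the second claim, $A \subseteq B$ is clearly sufficient. If
  $\alpha \in A \setminus B$, then $\xi = \alpha - \lfloor\alpha\rfloor$ lies in
  $(0,1)$ and in $A \setminus B$. Thus $\RS_\xi \in \MM(A) \setminus \MM(B)$.

  In a fixed dimension, the interpretations that remove a given set of rules are
  the solutions of finitely many polynomial inequalities with integer
  coefficients. The real algebraic numbers form a real closed field, so a real
  solution can be replaced by an algebraic one. With this well-known observation,
  the third claim follows from the second.
\end{proof}

\begin{example}[Example~\ref{ex:systems} continued]
  The system with $18$ rules has a matrix proof over $\Q$, but none over $\Z$,
  and none with fractions of odd denominator. The system with $25$ rules has a
  matrix proof over $\Z[(1+\sqrt5)/2]$, but none over $\Q$, and not even one over
  $\Z[\sqrt5]$.
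\end{example}

Passing to dependency pairs~\cite{AG00} does not by itself remove the obstacle.
Rule~\eqref{r:large} has the dependency pair
$z^\sharp c^4shu^a \to z^\sharp shu^a$. This pair lies on a cycle of the
dependency graph, because the rules~\eqref{r:move} rewrite $shu^ac^m$ to
$c^4shu^a$ for a suitable $m$. Consider a matrix reduction pair~\cite{EWZ08} over
a domain without $\xi$ that weakly orients all rules of $\RS_\xi$.
Lemma~\ref{l:layers} does not need the condition $[x]_{11} \geq 1$. Applied to
the states that are useful with respect to unmarked words, it gives
$[c^4shu^a]e_n = [shu^a]e_n$. So the pair is not oriented strictly.

Our systems contain rules, such as~\eqref{r:double}, that increase every positive
weight. We finally show that growth of this kind is necessary. Call an SRS
\emph{weight-non-increasing} if the letters can be given positive integer weights
such that $\|l\| \geq \|r\|$ for all rules, where $\|w\|$ is the total weight of
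$w$. As in~\cite{L10}, the proof replaces entries by blocks.

\begin{theorem}[Collapse]\label{t:collapse}
  Let $\RS$ be weight-non-increasing. If a matrix interpretation over $\R$ removes
  a set of rules of $\RS$, then so does one with natural entries. Hence
  $\RS \in \MM(\R)$ if and only if $\RS \in \MM(\Z)$.
\end{theorem}
\begin{proof}
  As in the proof of Theorem~\ref{t:main}, we may assume that the given
  interpretation has algebraic entries. Let $n$ be its dimension, and let
  $K \subseteq \R$ be the number field of degree $g$ generated by the entries.
  Choose the basis of Lemma~\ref{l:cone} and a dominant $\mu$, say $\mu = 2$ if
  $g = 1$. Let $\Delta$ be the finite set that consists of $1$, the positive
  entries of the matrices of letters, and the positive entries of $[l] - [r]$ for
  the rules $l \to r$. By Lemma~\ref{l:cone}, and after clearing denominators,
  there are integers $t,D \geq 1$ such that for $\nu = D\mu^t$ the matrix
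  $\rho(\nu\alpha)$ is positive and integral for all $\alpha \in \Delta$.

  Apply $\rho$ to matrices over $K$ entry by entry, and put
  $[w]' = \rho(\nu^{\|w\|}[w])$. This is a morphism into matrices of dimension
  $gn$. The block diagonal integer matrix $J = \rho(\nu I)$ satisfies $J \geq I$.
  For a letter $x$, the matrix $[x]' = J^{\|x\|-1}\rho(\nu[x])$ has natural
  entries, and its first and last diagonal blocks are positive. So $[\cdot]'$ is a
  matrix interpretation over $\Z$. For every rule $l \to r$ we have
  \[
    [l]' - [r]' \ =\ J^{\|l\|-1}\,\rho\bigl(\nu([l] - [r])\bigr)
      \ +\ \bigl(J^{\|l\|-\|r\|} - I\bigr)\,[r]' .
  \]
  Both summands are non-negative. If $[l]_{1n} > [r]_{1n}$, then the top right
  block of the first summand is positive, so the rule is removed. Subsystems of
  $\RS$ are again weight-non-increasing, and hence every step of a proof can be
  converted.
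\end{proof}

\section{Conclusion}\label{s:conclusion}

We have shown that natural, rational and real matrix interpretations have strictly
increasing power for termination of string rewriting. More precisely, distinct
rings of real algebraic numbers prove termination of distinct classes of systems.
The separating systems need one step and dimension three over the right ring,
whereas over the wrong ring no dimension allows a first step. In particular, no
fixed number field is sufficient for the matrix method. For
weight-non-increasing systems, on the other hand, a larger domain can only save
dimension.

\end{document}
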